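\documentclass[12pt]{amsart}
\usepackage{mathptmx, amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\VV}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bn}{\mathbf n}
\newcommand{\bmm}{\mathbf m}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tL}{\textnormal{\texttt L}}
\newcommand{\ls}{\leqslant}
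\newcommand{\gs}{\geqslant}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\trdeg}{trdeg}

\subjclass[2020]{Primary 13A30; Secondary 13B22, 13A18}

\begin{document}

\title[Analytic spread of direct sums]{Analytic spread of direct sums and integral closure via row ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the relations among the analytic spreads of the direct sums that can be formed from finitely many modules over a Noetherian local ring. Once the rank is subtracted, the analytic spread is a maximum of partial sums of partitions, and every maximum allowed by the ranks and the dimension occurs over every ring of positive depth. This contains the bounds of Bivi\`a-Ausina and Monta\~no for two summands, shows that they are sharp, and gives new inequalities for more summands and for determinants. Over a domain, we also find the weakest hypothesis, stable under multiplication by ideals, for their description of the integral closure by row ideals, and we disprove their conjecture on integrally decomposable modules.
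\end{abstract}

\maketitle

\section{Introduction}

The analytic spread of an ideal in a Noetherian local ring $R$ measures the size of its minimal reductions and the growth of the number of generators of its powers (see \cite{HS}). Reductions and integral closures of modules go back to Rees \cite{Rees}, and the basic properties of the analytic spread $\ell(M)$ of a module $M$ having a rank can be found in \cite{SUV}. The behavior of this invariant under direct sums is not obvious even for ideals, where it amounts to the behavior under products.

It is convenient to work with $\sigma(M)=\ell(M)-\rank(M)$. In this notation, Bivi\`a-Ausina and Monta\~no proved in \cite[Theorem 3.6]{BM} that
\begin{equation}\label{BMbounds}
\max\{\sigma(M),\sigma(N)\}\ls \sigma(M\oplus N)\ls \sigma(M)+\sigma(N).
\end{equation}
Their theorem extends results of Lipman and Hyry on products of ideals (see \cite[8.4.4]{HS} and the discussion in \cite{BM}), and it is the strongest general statement on direct sums that we know of. It leaves open which values occur and which other constraints exist.

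Our main result, Theorem \ref{main}, answers both questions. Let $R$ have dimension $d$ and positive depth, and let $M_1,\dots,M_p$ have positive ranks $r_1,\dots,r_p$. We attach to these modules a set $\Sigma$ of $p$-tuples of partitions, of total size at most $d-1$ and with at most $r_i$ parts in the $i$-th partition, and we prove that
\begin{equation}\label{introformula}
\ell\big(M_1^{\oplus n_1}\oplus\cdots\oplus M_p^{\oplus n_p}\big)=\sum_{i=1}^p n_ir_i+\max_{\lambda\in\Sigma}\ \sum_{i=1}^p(\lambda_{i1}+\cdots+\lambda_{in_i})
\end{equation}
for all $n_1,\dots,n_p\gs 0$. Conversely, for every non-empty set $\Sigma$ of such tuples we construct modules over the given ring $R$ for which \eqref{introformula} holds. The description therefore cannot be improved.

The closest related work is that of Castillo, Cid-Ruiz, Li, Monta\~no, and Zhang \cite{CCLMZ}, where the submodularity of the dimensions of the projections of an irreducible multiprojective variety is used to describe its positive multidegrees. Algebraic matroids also compute the analytic spread of equigenerated ideals, as in \cite{LN}. Our proof of \eqref{introformula} applies the same property of transcendence degrees, together with the greedy algorithm of Edmonds \cite{Ed}, to one valuation at a time. In general, however, fiber cones are reducible, and submodularity fails (Example \ref{notsub}). The converse part of Theorem \ref{main} shows that different components can be prescribed independently.

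In Section \ref{prelim} we fix the notation and express the analytic spread as a maximum over valuations.

Section \ref{sums} contains the main theorem and its consequences. All the values permitted by \eqref{BMbounds} and the dimension occur (Corollary \ref{two}). We find all the homogeneous linear inequalities among analytic spreads of direct sums (Corollary \ref{linear}). The first one that does not follow from \eqref{BMbounds} is
\[
2\,\ell(M_1\oplus M_2\oplus M_3)\ls \ell(M_1\oplus M_2)+\ell(M_1\oplus M_3)+\ell(M_2\oplus M_3).
\]
We also characterize the sequences $\ell(M^{\oplus n})$ (Corollary \ref{copies}), and we compute the analytic spread of tensor products and determinants (Proposition \ref{tensor} and Corollary \ref{det}).

Section \ref{rows} concerns the other main result of \cite{BM}, which recovers the integral closure of a submodule of $R^p$ from those of its row ideals. We work there over a domain. We replace the hypothesis of \cite[Theorem 4.9]{BM} by a strictly weaker one, which is necessary and sufficient for the conclusion to hold after multiplication by any non-zero ideal (Theorem \ref{closure}). We then show that the conjecture stated after that theorem in \cite{BM} is false (Example \ref{counter}), although it holds in the finite colength case over a normal domain of dimension at least two (Proposition \ref{true}).

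\section{Preliminaries: Rees algebras, analytic spread, and valuations}\label{prelim}

All rings called $R$ are Noetherian, and $R$-modules are assumed to be finitely generated. We write $Q$ for the total ring of fractions of $R$. In this section and the next, $(R,\fm,k)$ is local of dimension $d$ and has positive depth. The last assumption loses nothing, because in depth zero every module having a rank is free.

\subsection{Rees algebras and the analytic spread}
A module $M$ has {\it rank} $r$ if $M\otimes_RQ\cong Q^r$. Its {\it Rees algebra} $\R(M)$ is the quotient of $\Sym_R(M)$ by its $R$-torsion, that is, the image of $\Sym_R(M)$ in the polynomial ring $\Sym_Q(M\otimes_RQ)$. It depends only on $M$ modulo torsion. We set
\[
\FF(M)=\R(M)\otimes_Rk,\qquad \ell(M)=\dim\FF(M),\qquad \sigma(M)=\ell(M)-r.
\]
These are the {\it fiber cone}, the {\it analytic spread}, and the {\it excess} of $M$. We use the following known facts.

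\begin{prop}[{\cite[2.2, 2.3]{SUV}; see also \cite[2.5, 2.7]{BM}}]\label{known}
Let $M$ be an $R$-module having a rank.
\begin{enumerate}
\item[$(1)$] Minimal primes of $\R(M)$ contract to minimal primes of $R$.
\item[$(2)$] $0\ls\sigma(M)\ls d-1$.
\end{enumerate}
\end{prop}

\subsection{The fiber cone along a valuation}
Let $\VV$ be the set of all valuation rings $V$ such that, for some minimal prime $\fp$ of $R$, the ring $V$ dominates $R/\fp$ and has the same field of fractions. We denote by $\fm_V$ and $\kappa$ the maximal ideal and the residue field of $V$.

If $M$ has rank $r$, then $M\otimes_RV$ modulo its $V$-torsion is a free $V$-module $M_V$ of rank $r$. Let $M(V)=M_V\otimes_V\kappa$. The passage from $M$ to $M(V)$ commutes with direct sums, tensor products, and exterior powers. For instance, $(M\otimes_R N)\otimes_RV$ maps onto the free module $M_V\otimes_VN_V$ of the same rank, so the kernel is the torsion. If $M\subseteq Q^r$, then $M_V$ is simply the $V$-span of the image of $M$.

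\begin{defn}
For $V\in\VV$, let $\FF_V(M)$ be the $k$-subalgebra of the polynomial ring $\Sym_\kappa(M(V))$ generated by the image of $M$. We set $\sigma_V(M)=\dim\FF_V(M)-r$.
\end{defn}

The ring $\FF_V(M)$ is an affine domain over $k$, so its dimension is its transcendence degree. The next lemma is an algebraic substitute for the blow-up that makes $M$ locally free modulo torsion (see \cite{Vil}).

\begin{lem}\label{valuations}
Let $M$ be an $R$-module having a rank. For every $V\in\VV$ the ring $\FF_V(M)$ is a quotient of $\FF(M)$, and
$\sigma(M)=\max_{V\in\VV}\sigma_V(M)$.
\end{lem}

\begin{proof}
Non-zero divisors of $R$ are non-zero in $V$. Hence the map $\Sym_R(M)\to\Sym_V(M_V)$ factors through $\R(M)$, and it induces a surjection $\FF(M)\to\FF_V(M)$. In particular, $\sigma_V(M)\ls\sigma(M)$.

Take a prime $P$ of $\R(M)$ containing $\fm$ with $\dim\R(M)/P=\ell(M)$, and a minimal prime $P_0\subseteq P$. Then $\fp=P_0\cap R$ is minimal by Proposition \ref{known}. Let $W$ be a valuation ring of the field of fractions of $\R(M)/P_0$ that dominates $(\R(M)/P_0)_P$, and let $V$ be its intersection with the field of fractions of $R/\fp$. Then $V\in\VV$ and $W$ dominates $V$. Since $W$ is torsion-free over $V$, the map $M\to\R(M)\to W$ induces a $V$-linear map $M_V\to W$, and hence a homomorphism $\Sym_\kappa(M(V))\to W/\fm_W$. The composition
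\[
\R(M)\longrightarrow\FF_V(M)\longrightarrow W/\fm_W
\]
is the natural map, whose kernel is $P$. Thus $\R(M)/P$ is a quotient of $\FF_V(M)$, and $\sigma_V(M)\gs\sigma(M)$.
\end{proof}

\section{The analytic spread of direct sums}\label{sums}

In this section we state Theorem \ref{main}, prove its two parts in separate subsections, and derive its consequences.

\subsection{Multipartitions and the main theorem}
Fix a vector $\br=(r_1,\dots,r_p)$ of positive integers. We order $\N^p$ componentwise and denote its unit vectors by $\be_1,\dots,\be_p$. A {\it multipartition} is a family $\lambda=(\lambda_{ij})$ of integers such that
\[
\lambda_{i1}\gs\lambda_{i2}\gs\cdots\gs\lambda_{ir_i}\gs0\qquad\text{for }1\ls i\ls p.
\]
We put $\lambda_{ij}=0$ for $j>r_i$, and
\[
\lambda(\bn)=\sum_{i=1}^p\sum_{j=1}^{n_i}\lambda_{ij}\qquad\text{for }\bn\in\N^p.
\]
Let $\PP(\br,d)$ be the finite set of multipartitions with $\lambda(\br)\ls d-1$. For a family $\bM=(M_1,\dots,M_p)$ of modules we abbreviate $\bM^\bn=M_1^{\oplus n_1}\oplus\cdots\oplus M_p^{\oplus n_p}$.

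\begin{defn}\label{Sigma}
Let $M_1,\dots,M_p$ have ranks $r_1,\dots,r_p$. We define $\Sigma(\bM)$ as the set of multipartitions $\lambda$ with the following property: for all $i$ and all $j\ls r_i$ one can choose $r_i+\lambda_{ij}$ elements in the $j$-th copy of $M_i$ in $\bM^\br$, so that the images of all the chosen elements in $\FF(\bM^\br)$ are algebraically independent over $k$.
\end{defn}

\begin{thm}\label{main}
Let $R$ be a Noetherian local ring of dimension $d$ and positive depth.
\begin{enumerate}
\item[$(1)$] If $M_1,\dots,M_p$ are $R$-modules of positive ranks $r_1,\dots,r_p$, then $\Sigma(\bM)$ is a non-empty subset of $\PP(\br,d)$, and
\[
\sigma(\bM^\bn)=\max_{\lambda\in\Sigma(\bM)}\lambda(\bn)\qquad\text{for all }\bn\in\N^p.
\]
\item[$(2)$] For every non-empty subset $\Sigma\subseteq\PP(\br,d)$ there are submodules $M_i\subseteq R^{r_i}$ of rank $r_i$ such that
\[
\sigma(\bM^\bn)=\max_{\lambda\in\Sigma}\lambda(\bn)\qquad\text{for all }\bn\in\N^p.
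\]
\end{enumerate}
\end{thm}

\subsection{Adding one summand at a time}\label{adding}
Let $M_1,\dots,M_p$ be as in part (1), and fix $V\in\VV$. Order a finite generating set of $M_i$ so that its first $r_i$ elements give a basis of $M_i(V)$. The coordinates of the generators in this basis are the columns of a matrix
\[
B_i=[\,\mathrm{Id}_{r_i}\mid B_i'\,]
\]
over $\kappa$. Let $T_{ij}$, for $1\ls i\ls p$ and $j\gs1$, be rows of $r_i$ indeterminates over $\kappa$, all distinct. We regard $T_{ij}$ as the basis of the $j$-th copy of $M_i(V)$. The generators of the $j$-th copy of $M_i$ then map to the entries of the row $\xi_{ij}=T_{ij}B_i$. Hence the field of fractions of $\FF_V(\bM^\bn)$ is
\[
E_\bn=k(\xi_{ij}: 1\ls i\ls p,\ 1\ls j\ls n_i),
\]
where adjoining a matrix means adjoining its entries. We define
\[
\delta_i(\bn)=\sigma_V(\bM^{\bn+\be_i})-\sigma_V(\bM^\bn).
\]

\begin{lem}\label{increments}
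For all $i$ and $\bn$ the following hold.
\begin{enumerate}
\item[$(1)$] $\delta_i(\bn)\gs0$.
\item[$(2)$] If $\bn\ls\bn'$, then $\delta_i(\bn')\ls\delta_i(\bn)$.
\item[$(3)$] If $n_i\gs r_i$, then $k(B_i)\subseteq E_\bn$ and $\delta_i(\bn)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j>n_i$, exchanging $T_{ij}$ and $T_{i,n_i+1}$ fixes $E_\bn$. Therefore
\begin{equation}\label{delta}
r_i+\delta_i(\bn)=\trdeg_{E_\bn}E_\bn(\xi_{ij})\qquad\text{for every }j>n_i.
\end{equation}
The first $r_i$ entries of $\xi_{ij}$ are those of $T_{ij}$, and they are algebraically independent over $E_\bn$. This gives (1). For (2), apply \eqref{delta} to $\bn$ and $\bn'$ with the same $j>n_i'$, and use $E_\bn\subseteq E_{\bn'}$.

For (3), let $T$ be the invertible matrix with rows $T_{i1},\dots,T_{ir_i}$. The entries of $T$ and $TB_i$ lie in $E_\bn$, and hence so do those of $B_i$. It follows that $E_\bn(\xi_{ij})=E_\bn(T_{ij})$, so $\delta_i(\bn)=0$.
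\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemmas \ref{valuations} and \ref{increments}(3), $\sigma(\bM^\bn)$ does not change if each $n_i$ is replaced by $\min\{n_i,r_i\}$. The same is true of $\lambda(\bn)$, so we may assume $\bn\ls\br$.

Let $\lambda\in\Sigma(\bM)$, and choose elements as in Definition \ref{Sigma}. Those belonging to the summand $\bM^\bn$ are algebraically independent in $\FF(\bM^\bn)$, since their images in $\FF(\bM^\br)$ are. There are $\sum_i n_ir_i+\lambda(\bn)$ of them, and thus $\lambda(\bn)\ls\sigma(\bM^\bn)$. Taking $\bn=\br$ and using Proposition \ref{known}(2), we get $\lambda\in\PP(\br,d)$.

It remains to find $\lambda\in\Sigma(\bM)$ with $\lambda(\bn)=\sigma(\bM^\bn)$. Choose $V$ with $\sigma_V(\bM^\bn)=\sigma(\bM^\bn)$, and a path in $\N^p$ from $\mathbf 0$ to $\br$ that passes through $\bn$ and adds a unit vector at each step. For each $i$ and $j\ls r_i$, exactly one step $\bmm\to\bmm+\be_i$ raises the $i$-th coordinate from $j-1$ to $j$. Put $\lambda_{ij}=\delta_i(\bmm)$. By Lemma \ref{increments}(1) and (2), $\lambda$ is a multipartition. Summing along the path up to $\bn$ gives $\lambda(\bn)=\sigma_V(\bM^\bn)$.

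At the step that defines $\lambda_{ij}$, choose among the entries of $\xi_{ij}$ a transcendence basis of $E_{\bmm+\be_i}$ over $E_\bmm$. It has $r_i+\lambda_{ij}$ elements, by \eqref{delta}. The union of these bases is algebraically independent over $k$ in $\FF_V(\bM^\br)$, which is a quotient of $\FF(\bM^\br)$. Hence $\lambda\in\Sigma(\bM)$.
\end{proof}

\subsection{Modules with prescribed analytic spreads}\label{construction}
We now turn to part (2). If $d=1$, then $\Sigma=\{0\}$ and free modules will do. So let $d\gs2$ and $\Sigma=\{\lambda^1,\dots,\lambda^s\}$.

Choose a system of parameters $x,y_1,\dots,y_{d-1}$ in which $x$ is a non-zero divisor, and write $y=y_1$. For an associated prime $\mathfrak q$ of $R$, the powers of $x$ are distinct modulo $\mathfrak q$. Hence, for each $a$, at most one exponent $n$ satisfies $x^n-y^a\in\mathfrak q$. After replacing $x$ by a power we may thus assume that the elements $f_a=x-y^a$, for $1\ls a\ls s$, are non-zero divisors. Put
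\[
u_a=y^a/f_a\in Q.
\]

A {\it box} of $\lambda^a$ is a triple $(i,j,c)$ with $1\ls c\ls\lambda^a_{ij}$. Since there are at most $d-1$ boxes, we can label them with distinct indeterminates from $Y=(Y_1,\dots,Y_{d-1})$. Let $A_i^a(Y)$ be the $r_i\times(d-1)$ matrix whose $(j,c)$ entry is the label of $(i,j,c)$ if this triple is a box, and zero otherwise. These are the familiar coordinate matrices of Schubert cells. With $\mathbf y=(y_1,\dots,y_{d-1})$, define submodules of $Q^{r_i}$ by
\begin{equation}\label{modules}
N_i^a=R^{r_i}+u_aA_i^a(\mathbf y)R^{d-1},\qquad M_i=N_i^1+\cdots+N_i^s.
\end{equation}
They have rank $r_i$, and multiplication by $f_1\cdots f_s$ embeds them in $R^{r_i}$. We first treat a single multipartition.

\begin{lem}\label{single}
Fix $a$ and $\bn$, and let $\bN=(N_1^a,\dots,N_p^a)$. Then $\sigma(\bN^\bn)=\lambda^a(\bn)$. Moreover, there is $V\in\VV$ such that $u_a\notin V$ and $\sigma_V(\bN^\bn)=\lambda^a(\bn)$.
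\end{lem}

\begin{proof}
Let $T_i$ be an $n_i\times r_i$ matrix of indeterminates, let $T$ be the set of all these indeterminates, and let $e=\sum_in_ir_i$ be their number. For a ring $D$, let $G_D$ be the $D$-subalgebra of $D[T,Y]$ generated by $T$ and the entries of the matrices $T_iA_i^a(Y)$. We claim that
\begin{equation}\label{dimG}
\dim G_F=e+\lambda^a(\bn)\qquad\text{for every field }F.
\end{equation}
Indeed, the entries of $T_iA^a_i(Y)$ are linear forms in $Y$ over $F(T)$. A column of $A_i^a(Y)$ with $t$ non-zero entries produces $n_i$ generic linear forms in $t$ variables, and these span a space of dimension $\min\{n_i,t\}$. Different columns, of the same or of different matrices, involve disjoint sets of variables. Summing over all columns counts the boxes $(i,j,c)$ with $j\ls n_i$, which proves \eqref{dimG}.

The Rees algebra $\R(\bN^\bn)$ is the $R$-subalgebra of $Q[T]$ generated by the image of $G_\Z$ under the substitution $Y_t\mapsto u_ay_t$. Hence $\FF(\bN^\bn)$ is a quotient of $G_\Z\otimes_\Z k$. The degree in $T$ makes $G_\Z$ a standard graded algebra whose components are free abelian groups of finite rank. So $G_\Z\otimes_\Z k$ has the same Hilbert function, and the same dimension, as $G_\Z\otimes_\Z\mathbb Q=G_{\mathbb Q}$. By \eqref{dimG} we obtain $\sigma(\bN^\bn)\ls\lambda^a(\bn)$.

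For the opposite inequality, consider the ideal $\mathfrak a=(f_a,y_1^{a+1},\dots,y_{d-1}^{a+1})$. It is $\fm$-primary and has rank one, so Lemma \ref{valuations} provides $V\in\VV$ with $\dim\FF_V(\mathfrak a)=\ell(\mathfrak a)=d$. The images of the $d$ generators of $\mathfrak a$ in $\FF_V(\mathfrak a)$ must then be algebraically independent. In particular each of them generates $\mathfrak aV$, and the ratios $z_t=y_t^{a+1}/f_a$ are units of $V$ whose residues are algebraically independent over $k$. The elements $w_t=u_ay_t$ satisfy
\[
w_1=z_1,\qquad w_t^{a+1}=z_1^az_t.
\]
They are therefore units of $V$, and the field generated over $k$ by their residues contains the residues of $z_1,\dots,z_{d-1}$. Thus the residues of $w_1,\dots,w_{d-1}$ are algebraically independent too. It follows that $(N_i^a)_V=V^{r_i}$ and $\FF_V(\bN^\bn)\cong G_k$, so $\sigma_V(\bN^\bn)=\lambda^a(\bn)$ by \eqref{dimG}. Finally, $u_a\notin V$ because $u_ay$ is a unit and $y\in\fm_V$.
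\end{proof}

The denominators $f_a$ have been chosen so that no valuation detects two of the multipartitions at once.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $M_1,\dots,M_p$ be as in \eqref{modules}. Take $V\in\VV$, with valuation $v$. Then $0<v(x)<\infty$ and $0<v(y)\ls\infty$. If $v(x)\neq b\,v(y)$, then $v(f_b)=\min\{v(x),b\,v(y)\}$, and so $u_b\in V$. The equality $v(x)=b\,v(y)$ holds for at most one $b$. Hence there is an index $a$ such that $u_b\in V$ for all $b\neq a$.

For $b\ne a$, the columns of $u_bA_i^b(\mathbf y)$ lie in $\fm_VV^{r_i}\subseteq\fm_V(N_i^a)_V$. Consequently $(M_i)_V=(N_i^a)_V$, and these columns map to zero in $M_i(V)$. Writing $\bN=(N_1^a,\dots,N_p^a)$, we conclude that
\begin{equation}\label{local}
\FF_V(\bM^\bn)=\FF_V(\bN^\bn).
\end{equation}
By Lemmas \ref{valuations} and \ref{single}, this gives $\sigma(\bM^\bn)\ls\max_a\lambda^a(\bn)$.

Conversely, given $a$, let $V$ be the valuation ring of Lemma \ref{single}. As $u_a\notin V$, equality \eqref{local} holds for this index $a$. Therefore $\sigma(\bM^\bn)\gs\sigma_V(\bM^\bn)=\lambda^a(\bn)$.
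\end{proof}

\subsection{Consequences}
For two summands we recover \eqref{BMbounds}, and we see that the dimension imposes the only further restriction.

\begin{cor}\label{two}
Fix positive integers $r_1,r_2$ and let $a,b,c\in\N$. There are $R$-modules $M$ and $N$ of ranks $r_1$ and $r_2$ with $\sigma(M)=a$, $\sigma(N)=b$, and $\sigma(M\oplus N)=c$ if and only if
\[
\max\{a,b\}\ls c\ls\min\{a+b,\,d-1\}.
\]
\end{cor}

\begin{proof}
The necessity is immediate from Theorem \ref{main}(1). For the sufficiency, apply part (2) to the multipartitions with $(\lambda_{11},\lambda_{21})$ equal to $(a,c-a)$ and to $(c-b,b)$, all other parts being zero.
\end{proof}

A direct sum of any number of modules has the same excess as a short subsum.

\begin{cor}\label{short}
Let $M_1,\dots,M_p$ have positive ranks and let $c=\sigma(M_1\oplus\cdots\oplus M_p)$. There is a set $\tL\subseteq\{1,\dots,p\}$ with $|\tL|\ls c\ls d-1$ and $\sigma(\bigoplus_{i\in\tL}M_i)=c$.
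\end{cor}

\begin{proof}
Take $\lambda\in\Sigma(\bM)$ with $\sum_i\lambda_{i1}=c$, and let $\tL=\{i:\lambda_{i1}>0\}$.
\end{proof}

The inequalities in the next result are analogues of Shearer's inequality \cite{CGFS}. The duality argument for their completeness is the standard one for fractionally subadditive set functions (see \cite{Feige}).

\begin{cor}\label{linear}
Fix $\br$ and let $\Omega=\{\bn\in\N^p:\mathbf 0\neq\bn\ls\br\}$.
\begin{enumerate}
\item[$(1)$] Let $\bn\in\Omega$, and let $c_\bmm\gs0$, for $\bmm\in\Omega$, be real numbers such that
\begin{equation}\label{cover}
\min\{n_i,t\}\ls\sum_{\bmm\in\Omega}c_\bmm\min\{m_i,t\}\qquad\text{for all }1\ls i\ls p\text{ and }1\ls t\ls r_i.
\end{equation}
Then $\sigma(\bM^\bn)\ls\sum_{\bmm}c_\bmm\,\sigma(\bM^\bmm)$ for all modules $M_i$ of ranks $r_i$.
\item[$(2)$] Every homogeneous linear inequality among the numbers $\sigma(\bM^\bn)$, $\bn\in\Omega$, that holds for all $R$ and all modules of these ranks is a consequence of the inequalities in $(1)$ and of $\sigma(\bM^\bn)\gs0$.
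\end{enumerate}
\end{cor}

\begin{proof}
Setting $a_{it}=\lambda_{it}-\lambda_{i,t+1}$, we see that the functions $\bmm\mapsto\lambda(\bmm)$ are exactly the functions
\begin{equation}\label{columns}
\bmm\longmapsto\sum_{i=1}^p\sum_{t=1}^{r_i}a_{it}\min\{m_i,t\}
\end{equation}
with $a_{it}\in\N$. For (1), take $\lambda\in\Sigma(\bM)$ with $\lambda(\bn)=\sigma(\bM^\bn)$. Then \eqref{cover} gives
\[
\lambda(\bn)\ls\sum_\bmm c_\bmm\lambda(\bmm)\ls\sum_\bmm c_\bmm\,\sigma(\bM^\bmm).
\]

For (2), let $\varphi$ be a non-negative real function on $\Omega$ that satisfies all the inequalities in (1). For each $\bn$, the minimum of $\sum c_\bmm\varphi(\bmm)$ over the $c\gs0$ satisfying \eqref{cover} is $\varphi(\bn)$. By linear programming duality, some function of the form \eqref{columns}, with real $a_{it}\gs0$, is at most $\varphi$ on $\Omega$ and agrees with it at $\bn$. Thus $\varphi$ is the maximum of finitely many such functions. Replacing each $a_{it}$ by $\lfloor qa_{it}\rfloor$, for $q\in\N$, yields a finite set of multipartitions. Theorem \ref{main}(2) realizes it by modules $\bM_q$ over a power series ring in sufficiently many variables, and $\sigma(\bM_q^\bn)/q\to\varphi(\bn)$ as $q\to\infty$. Hence $\varphi$ satisfies every homogeneous linear inequality that is valid for modules.
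\end{proof}

For $\bn=(1,1,1)$, giving weight $1/2$ to each pair of summands yields the inequality for three modules in the introduction. It does not follow from \eqref{BMbounds}, which allows excess $1$ for all single modules and all pairs together with excess $2$ for the triple.

When there is only one module, the classification can be stated without partitions.

\begin{cor}\label{copies}
Let $r\gs1$ and let $(s_n)_{n\gs1}$ be a sequence in $\N$. There is an $R$-module $M$ of rank $r$ with $\ell(M^{\oplus n})=nr+s_n$ for all $n$ if and only if
\[
s_n\ls s_{n+1}\ls\frac{n+1}{n}\,s_n\quad\text{for all }n\gs1,\qquad\text{and}\qquad s_n=s_r\ls d-1\quad\text{for all }n\gs r.
\]
\end{cor}

\begin{proof}
These conditions hold for the partial sums of any partition in $\PP(r,d)$, and they are preserved by taking maxima. So they are necessary.

Conversely, for $1\ls n\ls r$ let $\beta=\beta^n$ be the partition of $s_n$ into $n$ non-negative parts that differ by at most one. We claim that $\beta(m)\ls s_m$ for all $m\gs1$. This is clear for $m\gs n$. For $m<n$ we use descending induction. If $s_m\ls\beta(m)-1$, then $s_m<m(\beta_{m+1}+1)$, and hence
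\[
s_{m+1}\ls s_m+s_m/m<\beta(m)+\beta_{m+1}=\beta(m+1),
\]
against the induction hypothesis. Since $\beta^n(n)=s_n$, it suffices to apply Theorem \ref{main}(2) to $\Sigma=\{\beta^1,\dots,\beta^r\}$.
\end{proof}

Direct sums also control tensor products and determinants. Part (1) below is the equality in \cite[Corollary 3.10]{BM} when all the factors but one are ideals.

\begin{prop}\label{tensor}
\
\begin{enumerate}
\item[$(1)$] If $M_1,\dots,M_p$ have positive ranks $r_1,\dots,r_p$ and $n_i=\prod_{j\neq i}r_j$, then
\[
\sigma(M_1\otimes\cdots\otimes M_p)=\sigma(\bM^\bn).
\]
\item[$(2)$] If $M$ has rank $r\gs1$, then $\sigma(\bigwedge^rM)=\sigma(M^{\oplus r})$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{valuations} it is enough to prove the equalities for each $\sigma_V$. We use the notation of Subsection \ref{adding}.

(1) We may assume that $r_p$ is the largest rank, so that $n_i\gs r_i$ for $i<p$. The field of fractions $E$ of $\FF_V(M_1\otimes\cdots\otimes M_p)$ is generated by the entries of $T(B_1\otimes\cdots\otimes B_p)$, where $T$ is a row of $r_1\cdots r_p$ indeterminates indexed by $p$-tuples. Arrange $T$ as an $n_i\times r_i$ matrix $T^{(i)}$, using the $i$-th index for the columns. Every $B_j$ contains an identity block, so $E$ contains the entries of $T^{(i)}$ and of $T^{(i)}B_i$. For $i<p$ the matrix $T^{(i)}$ has rank $r_i$, and so $k(B_i)\subseteq E$. Therefore
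\[
E=k(B_1,\dots,B_{p-1},T^{(p)}B_p).
\]
Identify the rows of $T^{(p)}$ with $T_{p1},\dots,T_{pn_p}$. By Lemma \ref{increments}(3), $E_\bn$ is then obtained from $E$ by adjoining the $\sum_{i<p}n_ir_i$ indeterminates in the rows $T_{ij}$ with $i<p$ and $j\ls n_i$. As $n_pr_p=r_1\cdots r_p$, the equality follows.

(2) Let $B$ be the matrix associated with $M$. The ring $\FF_V(\bigwedge^rM)$ is generated by the maximal minors of $B$ multiplied by one indeterminate. Up to sign, these minors include $1$ and the entries of $B'$. Hence $\sigma_V(\bigwedge^rM)=\trdeg_kk(B)$, and this number equals $\sigma_V(M^{\oplus r})$ by Lemma \ref{increments}(3).
\end{proof}

If $M\subseteq R^r$ has rank $r$, then $\bigwedge^rM$ modulo torsion is the ideal of maximal minors of $M$. Lower bounds for its analytic spread in terms of heights are given in \cite{BZ}. We obtain its exact range in terms of $\ell(M)$.

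\begin{cor}\label{det}
If $M$ has rank $r\gs1$, then
\[
\ell(M)-r+1\ls\ell\big(\textstyle\bigwedge^rM\big)\ls\min\big\{r\,(\ell(M)-r)+1,\ d\big\}.
\]
Every pair of integers satisfying these inequalities occurs over $R$.
\end{cor}

\begin{proof}
By Theorem \ref{main}(1) and Proposition \ref{tensor}(2), $\sigma(M)$ is the largest first part, and $\sigma(\bigwedge^rM)$ is the largest size, of a partition in $\Sigma(M)$. This gives the inequalities. If $a\ls c\ls\min\{ra,d-1\}$, then some partition in $\PP(r,d)$ has first part $a$ and size $c$, and Theorem \ref{main}(2) applies to it.
\end{proof}

\begin{ex}\label{notsub}
Let $R=k[[x,y,z]]$, $\br=(1,1,1)$, and $\Sigma=\{(1,0,0),(0,1,1)\}$. Up to isomorphism, the construction \eqref{modules} gives the ideals
\[
I_1=(x-y,\,y^2),\qquad I_2=(x-y^2,\,y^3),\qquad I_3=(x-y^2,\,y^2z).
\]
By Proposition \ref{tensor}(1), $\ell(I_1)=\ell(I_1I_2)=\ell(I_1I_3)=2$ and $\ell(I_1I_2I_3)=3$. Thus
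\[
\ell(I_1I_2I_3)+\ell(I_1)>\ell(I_1I_2)+\ell(I_1I_3),
\]
and the analytic spread is not submodular, either on products or on direct sums. Similarly, the partitions $(2,0,0)$ and $(1,1,1)$ give, when $d\gs 4$, a module of rank $3$ for which the sequence $\sigma(M^{\oplus n})$ is $2,2,3,3,\dots$. This sequence is not concave.
\end{ex}

\section{Row ideals, integral closure, and integrally decomposable modules}\label{rows}

From here on $R$ is a Noetherian domain, not necessarily local, with field of fractions $K$. By a DVR we mean a discrete valuation ring $V$ with $R\subseteq V\subsetneq K$, and $v$ denotes its valuation. The {\it integral closure} $\overline M$ of $M\subseteq R^p$ consists of the $h\in MK\cap R^p$ that lie in $MV$ for every DVR $V$ \cite{Rees}. Two non-zero ideals have the same integral closure if and only if they have the same value at every DVR \cite[6.8.3]{HS}.

\subsection{Integral closure from row ideals}
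We follow the notation of \cite{BM}. Let $M\subseteq R^p$ have rank $r\gs1$. The symbol $M_i$ now stands for the $i$-th {\it row ideal}, that is, the $i$-th projection of $M$. Zero rows can be deleted, so we assume that every $M_i$ is non-zero. For $\tL\subseteq\{1,\dots,p\}$, let $M_\tL$ be the projection of $M$ to the coordinates in $\tL$. We write $\I_r$ for the ideal of $r\times r$ minors, and $\Lambda_M$ for the set of all $\tL$ with $|\tL|=r$ and $\I_r(M_\tL)\neq0$. Put
\[
J_M=\sum_{\tL\in\Lambda_M}\ \prod_{i\in\tL}M_i,\qquad C(M)=MK\cap\big(\overline{M_1}\oplus\cdots\oplus\overline{M_p}\big).
\]
One always has $\overline M\subseteq C(M)$. The module $M$ is {\it integrally decomposable} if $\overline{M_\tL}=\bigoplus_{i\in\tL}\overline{M_i}$ for all $\tL\in\Lambda_M$. By \cite[Propositions 4.3 and 4.4]{BM}, this means that $\I_r(M_\tL)$ and $\prod_{i\in\tL}M_i$ have the same integral closure for all $\tL\in\Lambda_M$. We introduce one more ideal,
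\[
D_M=\sum_{\tL\in\Lambda_M}\I_r(M_\tL)\prod_{i\notin\tL}M_i\ \subseteq\ M_1\cdots M_p.
\]

\begin{thm}\label{closure}
For $M\subseteq R^p$ as above, consider the following conditions.
\begin{enumerate}
\item[$(1)$] $M$ is integrally decomposable.
\item[$(2)$] $\overline{\I_r(M)}=\overline{J_M}$.
\item[(A)] $\overline{D_M}=\overline{M_1\cdots M_p}$.
\item[(B)] $\overline{IM}=C(IM)$ for every non-zero ideal $I$.
\item[$(3)$] $\overline M=C(M)$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow\textnormal{(A)}\Leftrightarrow\textnormal{(B)}\Rightarrow(3)$. Moreover, $(1)$ holds if and only if $(2)$ holds for every module obtained from $M$ by multiplying its rows by non-zero elements of $R$.
\end{thm}

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are \cite[Theorem 4.9]{BM}. None of the three one-way implications above can be reversed, as Examples \ref{strict} and \ref{counter} show.

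For the proof, fix a DVR $V$. For $\tL\in\Lambda_M$ set
\[
\nu(\tL)=v(\I_r(M_\tL)),\qquad w(\tL)=\sum_{i\in\tL}v(M_i).
\]
Then $\nu(\tL)\gs w(\tL)$, and we call $\tL$ {\it tight} at $V$ if equality holds. Condition (1) says that every $\tL\in\Lambda_M$ is tight at every $V$. Condition (2) says that $\min\nu=\min w$ at every $V$. Since
\[
v(D_M)-v(M_1\cdots M_p)=\min_{\tL\in\Lambda_M}\big(\nu(\tL)-w(\tL)\big),
\]
condition (A) says that at every $V$ some $\tL$ is tight.

\begin{lem}\label{tight}
Some $\tL\in\Lambda_M$ is tight at $V$ if and only if $MV=MK\cap\bigoplus_{i=1}^pM_iV$.
\end{lem}

\begin{proof}
Divide the $i$-th row by a generator of $M_iV$. This carries $\bigoplus_iM_iV$ to $V^p$, and it carries $MV$ to a submodule $M'$ of rank $r$ with $v(\I_r(M'))=\min_\tL(\nu(\tL)-w(\tL))$. By the theory of elementary divisors, $M'=M'K\cap V^p$ if and only if $\I_r(M')=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
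The implications $(1)\Rightarrow(2)$ and $\textnormal{(B)}\Rightarrow(3)$ are clear. If (2) holds and $\tL$ minimizes $\nu$, then $w(\tL)\ls\nu(\tL)=\min w\ls w(\tL)$. So $\tL$ is tight, and (A) holds.

Assume (A). Replacing $M$ by $IM$ adds $r\,v(I)$ to both $\nu$ and $w$, so (A) also holds for $IM$. By Lemma \ref{tight}, $C(IM)\subseteq(IM)V$ for every DVR $V$. This proves (B).

Assume that (A) fails. By Lemma \ref{tight}, there are a DVR $V$ and a vector $g\in MK\cap\bigoplus_iM_iV$ with $g\notin MV$. Write $g_i=c_im_i$, where $m_i\in M_i$ generates $M_iV$ and $c_i\in V$. Choose $0\neq b\in R$ with $bc_i\in R$ for all $i$, and let
\[
I=(b,bc_1,\dots,bc_p).
\]
Then $bg_i=(bc_i)m_i\in IM_i$, so $bg\in C(IM)$. On the other hand $IV=bV$, and so $bg\notin bMV=(IM)V$. Hence (B) fails.

For the last statement, note that tightness is not affected by multiplying rows by non-zero elements. So (1) implies (2) for all the modules in question. Conversely, fix $V$ and $\tL\in\Lambda_M$. As $V\neq K$, there is $0\neq b\in R$ with $v(b)>0$. Multiplying the rows outside $\tL$ by $b^n$ adds $n\,v(b)\,|\tL'\setminus\tL|$ to $\nu(\tL')$ and to $w(\tL')$. For large $n$ both minima are attained at $\tL$, and (2) then says that $\tL$ is tight.
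\end{proof}

In the examples, $\OO_n$ is the ring of germs of analytic functions at the origin of $\mathbb C^n$, and $\fm$ is its maximal ideal.

\begin{ex}\label{strict}
The module $M=\{(f,g,f+g):f\in\fm,\ g\in\fm^2\}\subseteq\OO_2^3$ has $\I_2(M)=\fm^3$, $J_M=\fm^2$, and $D_M=\fm^4=M_1M_2M_3$. It satisfies (A) but not (2).

Next, let $M\subseteq\OO_2^3$ be generated by the columns of
\[
\begin{bmatrix}x^2&y&0\\0&x&y^2\\x^2&x+y&y^2\end{bmatrix}.
\]
It is shown in \cite[Example 4.26]{BM} that $\overline M=C(M)$. Each $\I_2(M_\tL)$ has order $3$ and each row ideal has order $1$, so no $\tL$ is tight for the order valuation. Thus (3) does not imply (A).
\end{ex}

\begin{rem}
Question 4.8 of \cite{BM} asks when (3) holds. Theorem \ref{closure} answers the version of this question that is stable under multiplication by ideals. It does not give a criterion for (3) alone.
\end{rem}

\subsection{The conjecture on integrally decomposable modules}
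It is conjectured in \cite{BM}, after Theorem 4.9, that (2) implies (1). The corresponding question for Newton non-degenerate modules is raised in \cite[Remark 4.22]{BM}. It asks whether $M\subseteq\OO_n^p$ is Newton non-degenerate as soon as $\overline{\I_r(M)}$ equals the monomial ideal $J_M^0$ defined by the Newton polyhedron of $J_M$. Both statements are false.

\begin{ex}\label{counter}
Let $M\subseteq\OO_2^3$ and $N\subseteq\OO_3^3$ be the modules of rank $2$ generated by the columns of
\[
\begin{bmatrix}x&y&0&0\\0&0&x&y\\x&y&x^2&xy\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}0&z&-y\\-z&0&x\\y&-x&0\end{bmatrix},
\]
respectively. Then $\I_2(M)=J_M=J_M^0=\fm^2$, and likewise for $N$. However, $\I_2(M_{\{1,3\}})=x\fm^2$ while $M_1M_3=\fm^2$. Also, $\I_2(N_{\{1,2\}})=z\fm$ while $xy\in N_1N_2$. Hence neither module is integrally decomposable, and by \cite[Corollary 4.17]{BM} neither is Newton non-degenerate.
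\end{ex}

The gap between (1) and (2) is wide. The first condition restricts the isomorphism class of the module, while the second does not.

\begin{prop}\label{gap}
Let $M$ be a torsion-free $R$-module of rank $r\gs1$.
\begin{enumerate}
\item[$(1)$] $M$ is isomorphic to a submodule $N$ of a free module with $\overline{\I_r(N)}=\overline{J_N}$.
\item[$(2)$] Let $R$ be local and not a field. If $M$ is isomorphic to an integrally decomposable submodule of a free module, then $\ell(\bigwedge^rM)=\ell(M)-r+1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Embed $M$ in $R^r$ and fix a finite generating set. Each subset $S$ of $r-1$ generators defines a linear form $\phi_S(h)=\det[S\mid h]$. Let $\phi:M\to R^p$ have as components the non-zero forms among these, and let $N=\phi(M)$. Suppose that $r$ generators form a matrix $U$ with $\det U\neq0$. The $r$ forms obtained by omitting one column of $U$, evaluated on the columns of $U$, give a diagonal matrix with entries $\pm\det U$. Hence $\phi$ is injective and $(\det U)^r\in\I_r(N)$. Every row ideal of $N$ lies in $\I_r(M)$, so
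\[
\I_r(N)\subseteq J_N\subseteq\I_r(M)^r.
\]
The last ideal is integral over the ideal generated by the elements $(\det U)^r$, and the claim follows.

(2) We may assume that $M$ itself is integrally decomposable. For $\tL\in\Lambda_M$, the module $M\cong M_\tL$ is a reduction of $\bigoplus_{i\in\tL}M_i$, and $\I_r(M_\tL)$ is a reduction of $\prod_{i\in\tL}M_i$. A reduction induces a finite extension of Rees algebras, so it preserves the analytic spread. Proposition \ref{tensor}(1) now gives
\[
\sigma(M)=\sigma\Big(\bigoplus_{i\in\tL}M_i\Big)=\sigma\Big(\prod_{i\in\tL}M_i\Big)=\sigma\big(\textstyle\bigwedge^rM\big).\qedhere
\]
\end{proof}

By Corollary \ref{det}, every local domain of dimension at least three has torsion-free modules, of any given rank $r\gs2$, that violate the equality in Proposition \ref{gap}(2). Each of them has an embedding with $\overline{\I_r(M)}=\overline{J_M}$, but no embedding that is integrally decomposable. The module $N$ of Example \ref{counter} is of this kind, since $\ell(N)\ls3$ and $\ell(\bigwedge^2N)=\ell(\fm)=3$.

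We end with a case in which the conjecture is true.

\begin{prop}\label{true}
Let $M\subseteq R^p$ have rank $r$, and assume that $\overline{\I_r(M_\tL)}$ is the same for all $\tL\in\Lambda_M$. Then $M$ is integrally decomposable if and only if $\overline{\I_r(M)}=\overline{J_M}$. The assumption holds in each of the following cases.
\begin{enumerate}
\item[$(1)$] $R$ is normal and no $\I_r(M_\tL)$, $\tL\in\Lambda_M$, is contained in a prime of height one. This includes the case where $R$ is normal and local of dimension at least two and every such $M_\tL$ has finite colength.
\item[$(2)$] $MK$ is spanned by vectors with entries in a subfield of $R$.
\end{enumerate}
\end{prop}

\begin{proof}
By assumption, $\nu$ is constant on $\Lambda_M$ at every DVR. If $\min\nu=\min w$, then $w(\tL)\ls\nu(\tL)=\min w\ls w(\tL)$ for all $\tL$, so every $\tL$ is tight. The converse is part of Theorem \ref{closure}.

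For $\tL,\tL'\in\Lambda_M$ we have $\I_r(M_{\tL'})=c\,\I_r(M_\tL)$, where $c\in K^*$ is the ratio of the corresponding Pl\"ucker coordinates of $MK$. In case (1), $c$ is a unit at every prime of height one. In case (2), it lies in the subfield. In both cases $c$ is a unit of $R$.
\end{proof}

\end{document}
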